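\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{mythm}{Theorem}
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prp}[lmm]{Proposition}
\newtheorem{dfn}[lmm]{Definition}

\def\lr#1{\langle#1\rangle}
\def\llrr#1{\Big\langle\!\!\Big\langle#1\Big\rangle\!\!\Big\rangle}
\def\ov#1{\overline{#1}}
\def\wh#1{\widehat{#1}}
\def\al{\alpha}\def\ga{\gamma}\def\de{\delta}\def\ep{\epsilon}
\def\la{\lambda}\def\om{\omega}\def\si{\sigma}\def\hb{\hbar}
\def\a{\mathbf a}\def\E{\mathbf e}\def\bA{\mathbf A}\def\bK{\mathbf K}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\P{\mathbb P}\def\T{\mathbb T}\def\Pn{\mathbb P^{n-1}}
\def\cO{\mathcal O}\def\cT{\mathcal T}\def\V{\mathcal V}\def\cD{\mathcal D}
\def\M{\mathfrak M}\def\fo{\mathfrak o}
\def\nd{\textnormal{d}}\def\nD{\textnormal{D}}\def\re{\textnormal{e}}
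\def\ev{\textnormal{ev}}\def\GW{\textnormal{GW}}\def\dbar{\bar\partial}

\begin{document}

\title{Mirror Symmetry for Real Genus One Gromov-Witten Invariants\\
of Calabi-Yau Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain a mirror formula for the real genus~1 Gromov-Witten (GW) invariants,
in the sense of Georgieva and Zinger, of Calabi-Yau complete intersections of every
odd dimension. In dimension~3 this is Walcher's one-loop prediction, which
Popa and Zinger verified for graph sums that were expected to compute these invariants.
In the first part of the paper, we show that graph sums do compute the real genus~1
invariants of complete intersections, Calabi-Yau or not, with no genus~0 correction.
In the second part, we evaluate the annulus and Klein bottle sums in all odd dimensions.
\end{abstract}

\tableofcontents

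\section{Introduction}

String theory predicts that the counts of real curves in a Calabi-Yau manifold,
like the counts of complex curves, are governed by hypergeometric series.
The genus~0 prediction for the quintic threefold is proved in~\cite{PSW}.
In genus~1, Walcher~\cite{W} proposed graph sums for the annulus and Klein bottle
invariants of complete intersection threefolds and conjectured closed formulas for them.
These formulas are the main results of Popa and Zinger \cite[Theorems~3,4]{PoZ}.
Real GW-invariants of positive genus were constructed afterwards by Georgieva and
Zinger~\cite{GZ1}, for real-orientable targets of any odd complex dimension.
The predictions of~\cite{W} for these invariants are listed among the open problems
in \cite[Section~1]{GZ4}.
Here we confirm the genus~1 prediction and extend it to all odd dimensions.

Let $\a=(a_1,\ldots,a_l)$ be a tuple of positive integers and
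$$\lr\a=\prod_{k=1}^la_k,\qquad \a^{\a}=\prod_{k=1}^la_k^{a_k},\qquad
|\a|=\sum_{k=1}^la_k,\qquad V=\bigoplus_{k=1}^l\cO_{\Pn}(a_k).$$
We denote by $\phi$ either the standard conjugation~$\tau$ on~$\Pn$ or, for $n$ even,
the anti-holomorphic involution~$\eta$ without fixed points.
We lift $\phi$ to a conjugation on~$V$. The lift of $\tau$ preserves each summand.
The lift of~$\eta$ preserves the summands of even degree and interchanges those of
odd degree, which must therefore come in equal pairs.
Throughout, $X\subset\Pn$ is the transverse zero locus of a real holomorphic
section~$s$ of~$V$, and
$$\dim_{\C}X=n-1-l=2h+1$$
is odd. The hyperplane class is denoted by~$H$, and all cohomology is rational.

In the Calabi-Yau case $|\a|=n$, let $\nD=q\frac{\nd}{\nd q}$ and define
$$F_0(w,q)=\sum_{d=0}^{\infty}q^d\frac{\prod_{k=1}^l\prod_{r=1}^{a_kd}(a_kw+r)}
{\prod_{r=1}^d(w+r)^n},\qquad I_p(q)=F_p(0,q),\qquad
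F_{p+1}=\Big\{1+\frac{\nD}{w}\Big\}\frac{F_p}{I_p}\,.$$
We set $I_p=1$ for $p<0$. The \textsf{mirror map} $Q=q+O(q^2)$ is determined by
$\nD\ln Q=I_1$. If all $a_k$ are odd, let
\begin{equation}\label{Delta_e}
\Delta_0(q)=\frac{2^h}{I_0(q)}\sum_{d\in\Z^+\,\text{odd}}
q^{\frac d2}\frac{\prod_{k=1}^l(a_kd)!!}{(d!!)^n},\qquad
\Delta_p=\frac{\nD\Delta_{p-1}}{I_p}\quad\text{for}~p\ge1;
\end{equation}
otherwise, let $\Delta_p=0$. None of these series changes if a component equal to~1
is added to~$\a$.

\subsection{Mirror formula for real GW-invariants}

A \textsf{real bundle pair} is a complex vector bundle with a conjugation covering~$\phi$.
A \textsf{real orientation} on such a pair~$W$ consists of a rank~1 pair~$L$,
a homotopy class of isomorphisms $\det W\approx L^{\otimes2}$, and a compatible spin
structure on the real part of $W\oplus2L^*$ \cite[Definition~5.1]{GZ1}.
This notion makes sense for virtual bundles.
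We call a real orientation on~$TX$ \textsf{ambient} if it is the restriction of one on
$T\Pn-V$. The natural real orientations on complete intersections described in
\cite[Section~2.2]{GZ2} are of this kind.

A real orientation on $TX$ orients the moduli space $\ov\M_{1,N}(X,d)^{\phi}$ of
stable real genus~1 degree~$d$ maps with $N$ conjugate pairs of marked points
\cite[Theorem~1.4]{GZ1}. This involves one overall sign, common to all targets and degrees;
we fix it in Section~\ref{orient_subs} so as to match~\cite{PoZ}.
We denote the resulting invariants by $\lr{\ldots}^{X,\phi}_{1,d}$.
For a Calabi-Yau~$X$,
$$\GW_d=\frac1d\lr{H}^{X,\phi}_{1,d}$$
is the virtual number of real genus~1 curves of degree~$d$.

\begin{mythm}\label{main_thm}
Let $X\subset\Pn$ be a real Calabi-Yau complete intersection of dimension $2h+1$.
Suppose that one of the following holds:
\begin{enumerate}[label=\textnormal{(\roman*)}]
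\item $\phi=\eta$;
\item $\phi=\tau$ and $\sum_ka_k(a_k-1)$ is divisible by~$4$;
\item $\phi=\tau$ and some component of $s$ has no zeros on $\R\Pn$.
\end{enumerate}
Endow $X$ with an ambient real orientation in the first two cases, and with the
real orientation given by a real trivialization of $\det(T\Pn-V)$ in the third.
Then $\GW_d=0$ for $d$ odd, and
\begin{equation}\label{main_e}
\nD\sum_{d=1}^{\infty}\GW_{2d}\,Q^d=-\frac{I_{h+1}(q)\,\Delta_{h+1}(q)^2}{4\lr\a}
-\frac1{16}\nD\ln\bigg((1-\a^{\a}q)\prod_{p=0}^hI_{2p+1}(q)^2\bigg),
\end{equation}
where $Q$ is the mirror map.
\end{mythm}

Cases (i) and (ii) are the Calabi-Yau cases of \cite[Proposition~1.4]{GZ2}.
Case~(iii) occurs for every multi-degree with an even component.
The only multi-degrees left out thus have all $a_k$ odd and $h$ even.
If $h\ge2$, such an $X$ admits no real orientation, and the invariants of~\cite{GZ1}
are not defined.\footnote{If $w$ generates $H^1(\R\Pn;\Z_2)$, then $w_2(X^{\tau})=w^2$.
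This class is nonzero, as $X$ has odd degree. On the other hand, $X$ is simply connected
and $2c_1(L)=0$, so the real part of~$L$ is orientable.}
For $h\ge2$, the primary invariants of positive degree and genus at least~2 vanish
for dimensional reasons. We make no claim about higher genus for threefolds,
or about real orientations other than those in Theorem~\ref{main_thm}.

Table~\ref{GW_tbl} lists some values given by~\eqref{main_e};
in each of these cases $\GW_2=0$.
The formula can be tested directly for an elliptic curve $X$ of bidegree $(2,2)$ without
real points. By the classical theta function identities, \eqref{main_e} then reads
$$\sum_{d=1}^{\infty}\GW_{2d}\,Q^d=\frac1{16}\ln\big((1-16q)I_0(q)^4\big)
=-\sum_{a\ge1}\,\sum_{b\,\text{odd}}\frac{Q^{2ab}}b\,.$$
Up to the overall sign, this is the weighted count of the connected non-orientable
covers of the Klein bottle~$X/\phi$.

\begin{table}[ht]\centering
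\begin{tabular}{c||c|c|c|c|c|c|c}\hline
$\a$&$(5)$&$(3,3)$&$(2,4)$&$(2,2,3)$&$(2,2,2,2)$&$(4,4)$&$(3,3,3,3)$\\ \hline
$\dim X$&3&3&3&3&3&5&7\\
$\GW_4$&17725&693&1456&189&48&$-2140672$&28187190\\ \hline
\end{tabular}
\caption{Real genus 1 degree 4 invariants}\label{GW_tbl}
\end{table}

\subsection{Hyperplane relation and graph sums}

If $n$ is odd, we may embed $\Pn$ in $\P^n$ and add a linear equation.
This does not affect~\eqref{main_e}, and ambient real orientations extend.
In case~(iii), the component of~$s$ without real zeros can be extended to one without real zeros.
From now on, we therefore assume that $n=2m$; then $l$ is even as well.
In suitable coordinates,
$$\phi[z_1,\ldots,z_n]=[\bar z_2,\pm\bar z_1,\ldots,\bar z_n,\pm\bar z_{n-1}],$$
with the plus sign for~$\tau$. This involution commutes with the action of
$\T=(S^1)^m$ with weights
$$(\al_1,\ldots,\al_n)=(\la_1,-\la_1,\ldots,\la_m,-\la_m).$$
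Let $x$ be the equivariant hyperplane class and $\E$ the equivariant Euler class.

Near its $\T$-fixed loci, $\ov\M_{1,N}(\Pn,d)^{\phi}$ is a smooth orbifold and
the real holomorphic sections of $u^*V$ form a vector bundle~$\V^{\phi}$ over it;
see Section~\ref{ghost_subs}. Both properties fail in general along the maps that
contract a genus~1 subcurve. The next theorem says that these maps do not contribute.

\begin{mythm}\label{hyp_thm}
Let $X\subset\P^{2m-1}$ be an odd-dimensional real complete intersection of any
multi-degree, with an ambient real orientation, and let $d,N\ge1$.
If $2\sum_j(b_j+p_j)\le(n-|\a|)d+2N$, then
\begin{equation}\label{hyp_e}
\big\langle\psi^{b_1}H^{p_1},\ldots,\psi^{b_N}H^{p_N}\big\rangle^{X,\phi}_{1,d}
=\sum_F\int_F\frac{\E(\V^{\phi})\prod_{j=1}^N\psi_j^{b_j}\ev_j^*x^{p_j}}{\E(NF)}\,,
\end{equation}
where $F$ runs over the components of the $\T$-fixed locus of $\ov\M_{1,N}(\Pn,d)^{\phi}$
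and $NF$ is the normal bundle of~$F$.
\end{mythm}

A relation of this kind is assumed in \cite{W,PoZ} and stated as an expectation in
\cite[Section~1.3]{GZ2}. Its right-hand side is made explicit in \cite[Theorem~4.6]{GZ2},
with a correction in \cite[Section~4.3]{GZ4}.
The absence of a genus~0 term was known for threefolds with a genus~1 regular almost complex
structure, in the form of \cite[Theorem~1.5]{GZ2}.
In the complex case, the hyperplane relation holds for the reduced invariants~\cite{LiZ},
and the standard invariants differ from these by genus~0 terms.

In the Calabi-Yau case, \eqref{hyp_e} leads to an annulus sum~$\bA$ and a Klein bottle
sum~$\bK$; see Definition~\ref{AK_dfn}. These sums make sense whether or not $X$
is real-orientable.

\begin{mythm}\label{annulus_thm}
If $|\a|=n$ and $n-l=2h+2$, the annulus sum is independent of the weights and
$$\bA=\frac{I_{h+1}(q)\,\Delta_{h+1}(q)^2}{\lr\a\,I_1(q)}\,.$$
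\end{mythm}

\begin{mythm}\label{klein_thm}
If $|\a|=n$ and $n-l=2h+2$, the Klein bottle sum is independent of the weights and
$$\bK=\frac14\,Q\frac{\nd}{\nd Q}\ln\bigg((1-\a^{\a}q)\prod_{p=0}^hI_{2p+1}(q)^2\bigg).$$
\end{mythm}

For $h=1$, we have $I_3=I_1$ by \cite[(4.8)]{Po1}, and $\Delta_0$ is the disk potential.
The formulas for $-\bA/2$ and $-\bK$ are then those of \cite[Theorems~3,4]{PoZ}.
In the notation of that paper, Theorem~\ref{main_thm} gives
$$\GW_{2d}=\frac12\Big(A_{2d}+\frac{\tilde K_{2d}}{2d}\Big).$$

\subsection{Outline of the paper}

Section~\ref{setting_sec} collects what we use from real and from genus~0 GW-theory.
Theorem~\ref{hyp_thm} is proved in Section~\ref{hyp_sec}.
We deform the Cauchy-Riemann equation by a vector field without real zeros, and show that this
makes the moduli space of maps to~$\Pn$ an orbifold and $\V^{\phi}$ a vector bundle.
One such vector field is $\T$-invariant, another is tangent to~$X$, and the two are homotopic.
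In Section~\ref{loc_sec}, we describe the fixed loci, determine their signs, and show that
$$\sum_{d=1}^{\infty}2d\,\GW_{2d}\,Q^d=-\frac12(\bA+\bK).$$
Since $\nD=I_1Q\frac{\nd}{\nd Q}$, Theorem~\ref{main_thm} then follows from
Theorems~\ref{annulus_thm} and~\ref{klein_thm}.

These two theorems are proved in Sections~\ref{annulus_sec} and~\ref{klein_sec}.
The first proof builds on the residue computation of \cite[Lemma~6.2]{PoZ}, which was extended to
disks in higher dimensions by Popa~\cite{Po2}.
In the second, we cut the loop of each graph at one vertex, as in \cite{Z1,PoZ},
and sum over the branches there by Givental's method~\cite{Gi2}.
We then recognize $\bK$ as the logarithmic derivative of a ratio of two determinants.
This replaces the explicit asymptotic computation of \cite[Section~7.3]{PoZ},
which is specific to threefolds.

\section{Real and Equivariant Settings}\label{setting_sec}

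\subsection{Orientations}\label{orient_subs}

Let $u$ be a real map to $\Pn$ from a nodal curve $C$ with an anti-holomorphic
involution~$\si$. For a real bundle pair $W$ over~$\Pn$, we denote by $\fo(W)$ the orientation
line of the determinant of a real Cauchy-Riemann operator on~$u^*W$.
It does not depend on the operator and is multiplicative in exact sequences~\cite{Z2}.
In particular, $\fo(W\oplus W)$ has a canonical \textsf{square orientation}.
Let $\fo_C$ be the orientation line of the virtual vector space
$$\textnormal{Def}(C)^{\si}-\textnormal{Aut}(C)^{\si}-H^0(\cO_C)^{\si}+H^1(\cO_C)^{\si},$$
where the first two terms are the infinitesimal deformations and automorphisms of the marked curve.
Let
$$\cT=\cO_{\Pn}(1)^{\oplus n}-V.$$
By the Euler sequence, $\fo(\cT)\otimes\fo_C$ is the orientation line of
$\ov\M_{1,N}(X,d)^{\phi}$. It is also the relative orientation line of $\V^{\phi}$ over
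$\ov\M_{1,N}(\Pn,d)^{\phi}$.
The construction of~\cite{GZ1} orients the two factors separately.
Both orientations are continuous in families, including across nodal curves.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} An ambient real orientation determines a homotopy class of stable trivializations
of $u^*(\cT\oplus2L^*)$ for every real map~$u$ to~$\Pn$; see \cite[Proposition~5.2]{GZ1} and,
for nodal curves, \cite{GZ3}.
Since $\cT$ has even rank, square orientations then orient $\fo(\cT)$.
If $|\a|=n$, then $L$ is trivial, and this is the orientation that corresponds to the
square orientation of $\fo(\cO^{2h+2})$ under the trivialization of~$u^*\cT$.
\item\label{O2} The line $\fo_C$ is oriented by a rule that depends only on the marked curve.
\end{enumerate}

Reversing \ref{O2} changes the sign of all genus~1 invariants at once. We fix this sign as follows.
Let $\Sigma$ be a sphere with three marked points $y_1,y_2,z$.
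Let $C_K$ be the union of $\Sigma$ and its conjugate $\si\Sigma$, with $y_1$ glued to
$\si y_2$ and $y_2$ to~$\si y_1$.
A real section over $C_K$ is a section over~$\Sigma$ that satisfies one matching condition,
with values in the fiber over~$y_1$. The deformations of $(C_K,z)$ form the complex line
$T_{y_1}\Sigma\otimes T_{\si y_2}\si\Sigma$.
Thus $\fo_{C_K}$ and all $\fo(W)$ over $C_K$ have \textsf{complex orientations}.
We take \ref{O2} to be opposite to the complex orientation at~$C_K$.

\subsection{Virtual classes}\label{VFC_subs}

As in \cite{GZ1}, virtual classes are those of \cite{LT,FO}, constructed
$\phi$-invariantly; see \cite[Section~1]{Z3}. We use the following standard properties.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} The invariants are unchanged if $\dbar u=0$ is replaced by $\dbar u=\nu(u)$, where
$\nu$ is a real Ruan-Tian term defined over a finite cover of the real Deligne-Mumford space.
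The spaces of stable solutions are compact, also over compact families of terms~$\nu$.
\item\label{V2} The surjectivity of a Cauchy-Riemann operator, or of its sum with a continuous
family of maps from a finite-dimensional space, is an open condition on solutions in
Gromov's topology. The kernels of surjective operators form a vector bundle.
The solutions with surjective linearization form a topological orbifold, also in families.
\item\label{V3} Suppose that $\nu$ is a term on $\Pn$ tangent to~$X$, and that
for every solution $u$ in~$\Pn$ the section $s\circ u$ lies in the kernel of a real
Cauchy-Riemann operator $D^V_u$ on $u^*V$ as in~\eqref{DV_e} below.
Suppose also that $D^V_u$ and the linearization $D_u$ are surjective
at the solutions that lie in~$X$.
Then the virtual class of the space of solutions in~$X$ is the Euler class of the bundle
$\ker D^V$, localized by the section $u\mapsto s\circ u$.
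\end{enumerate}
The last property is the hyperplane relation in the unobstructed case, as in
\cite[Theorem~3]{PSW}. The usual argument does not involve the genus.
The obstruction space of a Kuranishi chart for~$X$ can be spanned by inhomogeneous terms
on~$\Pn$ tangent to~$X$. The bundle $\ker D^V$ and its section extend over the corresponding
thickened moduli space for~$\Pn$. By the snake lemma for
$0\to u^*TX\to u^*T\Pn\to u^*V\to0$, this section cuts out the thickened moduli space
for~$X$ transversely, and compatibly with the orientation lines.

\subsection{Genus 0 generating functions}\label{g0_subs}

Let $P_1,\ldots,P_n$ be the $\T$-fixed points of $\Pn$, with $x|_{P_i}=\al_i$.
Define $\bar i$ by $\phi(P_i)=P_{\bar i}$, so that $\al_{\bar i}=-\al_i$.
No fixed point is real. The weights $\al_i$ are the vertices of a convex polytope.
Hence the $\T$-fixed complex stable maps are the same as for the full $n$-torus,
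and the localization formulas of \cite[Chapter~27]{MirSym} specialize to~$\T$.

Let $\mathcal H$ be the equivariant cohomology of $\Pn$ with coefficients in $\Q(\la)$,
with the pairing
$$(b_1,b_2)=\lr\a\int_{\Pn}x^l\,b_1b_2.$$
The class $x$ is invertible in $\mathcal H$. Set
$$e_i=\frac{\E(T_{P_i}\Pn)}{\E(V_{P_i})}=\frac{\prod_{j\neq i}(\al_i-\al_j)}{\lr\a\,\al_i^l}.$$
Since $n-1-l$ is odd, $e_{\bar i}=-e_i$.
Let $\varphi_i\in\mathcal H$ be the class with $\varphi_i|_{P_j}=\de_{ij}e_i$,
so that $(\varphi_i,b)=b|_{P_i}$.

We write $\V$ for the bundle with fibers $H^0(u^*V)$ over $\ov\M_{0,N}(\Pn,d)$.
Let $\langle\!\langle\ldots\rangle\!\rangle$ be the sum over~$d$ of $Q^d$ times the equivariant genus~0
invariant twisted by $\E(\V)$, with unstable terms omitted, and let $\star$ be the associated
quantum product. Define $S_i(\hb)\in\mathcal H(\hb)[[Q]]$ and $Z_{ij}$ by
$$\big(S_i(\hb),b\big)=b|_{P_i}+\llrr{\frac{\varphi_i}{\hb-\psi},b},\qquad
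Z_{ij}(\hb_1,\hb_2)=\llrr{\frac{\varphi_i}{\hb_1-\psi},\frac{\varphi_j}{\hb_2-\psi}}.$$
The divisor, topological recursion, and WDVV relations give the identities
\begin{align}
\label{QDE_e}\Big\{\al_i+\hb\,Q\frac{\nd}{\nd Q}\Big\}S_i(\hb)&=x\star S_i(\hb),\\
\label{WDVV_e}\big(S_i(\hb_1),S_j(\hb_2)\big)&=\de_{ij}e_i+(\hb_1+\hb_2)Z_{ij}(\hb_1,\hb_2),\\
\label{3pt_e}\llrr{\frac{\varphi_i}{\hb_1-\psi},\frac{\varphi_j}{\hb_2-\psi},x}
&=\frac{\big(x\star S_i(\hb_1),S_j(\hb_2)\big)}{\hb_1\hb_2}\,;
\end{align}
see \cite[Section~6]{Gi1}. The last one follows from the first two and the divisor relation.

Suppose now that $|\a|=n$. For $p\ge-l$, let
$$Y_{i,p}(\hb)=Q^{\al_i/\hb}\big(S_i(\hb),x^p\big).$$
Since $\sum_j\al_j=0$, \cite[Theorem~6]{PoZ} identifies this series with
$q^{\al_i/\hb}\al_i^{-l}\mathcal Y_p(\al_i,\hb,q)$ in the notation of that paper.
Together with \cite[Lemma~5.1, (5.2)]{PoZ}, it gives the following.

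\begin{prp}[\cite{PoZ}]\label{PoZ_prp}
If $-l\le p\le0$, then
\begin{equation}\label{Y_e}
Y_{i,p}(\hb)=\frac{q^{\al_i/\hb}}{I_p(q)}\sum_{d=0}^{\infty}q^d(\al_i+d\hb)^p
\frac{\prod_{k=1}^l\prod_{r=1}^{a_kd}(a_k\al_i+r\hb)}
{\prod_{j=1}^n\prod_{r=1}^d(\al_i-\al_j+r\hb)}\,.
\end{equation}
For all $p\ge-l$,
\begin{equation}\label{Yrec_e}
\hb\,\nD Y_{i,p}=I_{p+1}Y_{i,p+1}+\sum_{r=1}^{p+1}B_{p,r}\,Y_{i,p+1-r}\,,
\end{equation}
where $B_{p,r}$ is a power series in $q$, independent of~$i$, whose coefficients are
symmetric homogeneous polynomials of degree~$r$ in $\al_1,\ldots,\al_n$.
\end{prp}

For our weights, $B_{p,r}=0$ if $r$ is odd. Thus \eqref{Y_e} and~\eqref{Yrec_e} imply that
\begin{equation}\label{parity_e}
Y_{\bar i,p}(-\hb)=(-1)^pY_{i,p}(\hb).
\end{equation}
The $S_i$ form a basis and $x\star$ is self-adjoint. So \eqref{QDE_e} and~\eqref{Yrec_e} also give
\begin{equation}\label{star_e}
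I_1\,x\star x^p=I_{p+1}x^{p+1}+\sum_{r=1}^{p+1}B_{p,r}\,x^{p+1-r}.
\end{equation}

\section{Proof of Theorem~\ref{hyp_thm}}\label{hyp_sec}

\subsection{Removing the contracted tori}\label{ghost_subs}

The \textsf{core} of a genus~1 nodal curve $C$ is its smallest subcurve of genus~1.
Let $G\subset\ov\M_{1,N}(\Pn,d)^{\phi}$ be the closed set of maps that are constant on the core.
The value $p$ on the core is a real point. Hence $G$ contains no $\T$-fixed points,
and it is empty if $\phi=\eta$.

Let $W$ be $T\Pn$ or $V$. Then $W^*$ embeds in a sum of negative line bundles.
For a holomorphic map~$u$, a section of $\om_C\otimes u^*W^*$ therefore vanishes on the rational
tails of~$C$. It vanishes on the core as well unless $u\in G$.
By Serre duality, $H^1(u^*W)=0$ outside of~$G$.
Thus the complement of $G$ is a smooth orbifold and $\V^{\phi}$ is a vector bundle over it.
If $u\in G$ and $\om$ generates the real line $H^0(\om_C)^{\si}$, then
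\begin{equation}\label{coker_e}
\beta\longmapsto \sqrt{-1}\int_{\text{core}}\om\wedge\beta
\end{equation}
identifies the cokernel of the real $\dbar$-operator on $u^*W$ with the real part
$W_p^{\phi}$ of~$W_p$.

Consider the double cover of the real Deligne-Mumford space $\R\ov{\mathcal M}_{1,1}$
given by a choice of $\om$ up to a positive multiple.
On its universal curve, choose a fiberwise $(0,1)$-form $\theta$, supported away from the nodes,
such that
$$\si^*\theta=\bar\theta\qquad\text{and}\qquad\sqrt{-1}\int_C\om\wedge\theta>0$$
on every fiber. These conditions are convex and can be met locally, so $\theta$ exists.
We pull the double cover and~$\theta$ back to the moduli spaces of maps
by stabilizing the domain with its first pair of marked points. A hat denotes the double cover.

Let $\nabla$ be the Chern connection of a $\T$-invariant and $\phi$-invariant Hermitian metric on~$V$.

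\begin{lmm}\label{field_lmm}
There are smooth families, indexed by $t\in[0,1]$, of $\phi$-invariant vector fields $\xi_t$
on~$\Pn$ and of $\phi$-invariant $\R$-linear endomorphisms $\kappa_t$ of~$V$ such that
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item no $\xi_t$ vanishes at a real point;
\item $\xi_0$ is $\T$-invariant and $\kappa_0=0$;
\item $\xi_1$ is tangent to $X$ and $\nabla_{\xi_1}s=\kappa_1s$.
\end{enumerate}
\end{lmm}

\begin{proof}
If $\phi=\eta$, take $\xi_t=0$ and $\kappa_t=0$. Suppose $\phi=\tau$.
Let $\xi_0$ generate the diagonal circle in~$\T$. Its zeros form two disjoint conjugate
linear subspaces, so none of them is real. If $l=0$, the constant family suffices.

Otherwise $l\ge2$. The closed manifold $X^{\tau}$ is odd-dimensional and so has a
nowhere zero vector field. This field and $\xi_0|_{X^{\tau}}$ define sections of the sphere
bundle of $T\R\Pn|_{X^{\tau}}$. The fiber is $S^{n-2}$ and $\dim X^{\tau}\le n-3$,
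so the two sections are homotopic.
By homotopy extension, $\xi_0|_{\R\Pn}$ is homotopic through nowhere zero vector fields to
one tangent to~$X^{\tau}$. Since $X$ and $\R\Pn$ intersect cleanly, this homotopy extends to
vector fields $\xi_t$ on~$\Pn$ with $\xi_1$ tangent to~$X$. We average them over~$\phi$.

The section $\nabla_{\xi_1}s$ vanishes on $X$, and $s$ is transverse to zero.
By Hadamard's lemma and a partition of unity, $\nabla_{\xi_1}s=\kappa_1s$ for an $\R$-linear
endomorphism~$\kappa_1$. We average $\kappa_1$ over~$\phi$ and set $\kappa_t=t\kappa_1$.
\end{proof}

For $\ep\ge0$ and $t\in[0,1]$, let $\wh\M_{\ep,t}$ be the compact space of stable
real genus~1 degree~$d$ maps to~$\Pn$, with $N$ marked pairs and a choice of~$\om$, such that
$$\dbar u=\ep\,\theta\otimes\xi_t(u).$$
Let $D_u$ be the linearization of this equation with the domain fixed.
On real sections of~$u^*V$, let
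\begin{equation}\label{DV_e}
D^V_u\zeta=\dbar_{\nabla}\zeta-\ep\,\theta\otimes\kappa_t\zeta.
\end{equation}
Suppose $s'$ is a real holomorphic section of~$V$ and $v$ is a real holomorphic vector field on~$\Pn$.
Then
\begin{equation}\label{key_e}
D^V_u(s'\circ u)=\ep\,\theta\otimes\big(\nabla_{\xi_t}s'-\kappa_ts'\big)\circ u,\qquad
D_u(v\circ u)=\ep\,\theta\otimes[\xi_t,v]\circ u.
\end{equation}
The first identity is the chain rule. For the second, note that the flow $g_r$ of $v$ carries
$u$ to a solution of the equation with $\xi_t$ replaced by $(g_r)_*\xi_t$, and differentiate in~$r$.

\begin{lmm}\label{reg_lmm}
There is $\ep_0>0$ such that $D_u$ and $D^V_u$ are surjective for all
$u\in\wh\M_{\ep,t}$ with $0<\ep\le\ep_0$ and $t\in[0,1]$.
\end{lmm}

\begin{proof}
Consider the enlarged operators
$$(\zeta,s')\longmapsto D^V_u\zeta+\theta\otimes\big(\nabla_{\xi_t}s'-\kappa_ts'\big)\circ u,
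\qquad (\zeta,v)\longmapsto D_u\zeta+\theta\otimes[\xi_t,v]\circ u,$$
where $s'$ and $v$ range over the finite-dimensional spaces above.
We claim that they are surjective when $\ep=0$. This is clear outside of~$\wh G$.
Suppose $u$ contracts the core to~$p$. Under~\eqref{coker_e}, the added terms become positive
multiples of $(\nabla_{\xi_t}s'-\kappa_ts')(p)$ and $[\xi_t,v](p)$.
We can choose $s'$ and $v$ to vanish at~$p$ and to have any real first derivatives there.
Since $\xi_t(p)\neq0$, the added terms then fill $V_p^{\phi}$ and $T_p\R\Pn$.
This proves the claim.

By compactness and~\ref{V2}, the enlarged operators remain surjective for all small~$\ep$,
uniformly in~$t$. If $\ep\neq0$, the added terms lie in the images of
$D^V_u$ and $D_u$ by~\eqref{key_e}. Thus these operators are themselves surjective.
\end{proof}

\subsection{Two cobordisms}\label{cob_subs}

By Lemma~\ref{reg_lmm}, the spaces $\wh\M_{\ep,t}$ with $0<\ep\le\ep_0$ are compact
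orbifolds, and $\ker D^V$ extends $\V^{\phi}$ over them.
This bundle is relatively oriented by \ref{O1} and~\ref{O2}.
Let $\Xi$ be the product of its Euler class with the insertions in~\eqref{hyp_e}.

If $t=1$, then $D^V_u(s\circ u)=0$ by~\eqref{key_e} and Lemma~\ref{field_lmm}.
The zeros of the section $u\mapsto s\circ u$ are the solutions that lie in~$X$.
By \ref{V1}, \ref{V3}, and the cobordism $\bigcup_t\wh\M_{\ep_0,t}$,
\begin{equation}\label{cob1_e}
\big\langle\psi^{b_1}H^{p_1},\ldots,\psi^{b_N}H^{p_N}\big\rangle^{X,\phi}_{1,d}
=\frac12\int_{\wh\M_{\ep_0,1}}\Xi=\frac12\int_{\wh\M_{\ep_0,0}}\Xi\,.
\end{equation}

The torus acts on the compact space $\mathcal W=\bigcup_{0\le\ep\le\ep_0}\wh\M_{\ep,0}$.
The complement $\mathcal W-\wh G$ is an orbifold whose boundary consists of $\wh\M_{\ep_0,0}$ and
$\wh\M_{0,0}-\wh G$, and $\Xi$ has a natural equivariant lift over it.
By our assumption on the degrees, this lift has the same integral over~$\wh\M_{\ep_0,0}$.

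Choose a compact invariant neighborhood $U$ of $\wh G$ in~$\mathcal W$ that contains no fixed point
and misses~$\wh\M_{\ep_0,0}$. Every orbit in~$U$ has an invariant neighborhood
in whose equivariant cohomology some nonzero linear form in~$\la$ vanishes.
A product $f$ of finitely many such forms vanishes in $H^*_{\T}(U)$.
It therefore lifts to a class $\tilde f\in H^*_{\T}(\mathcal W,U)$.
The class $\tilde f\,\Xi$ has compact support in $\mathcal W-\wh G$.
Stokes' theorem and the Localization Theorem~\cite{ABo} on the smooth orbifold
$\wh\M_{0,0}-\wh G$ give
$$f\int_{\wh\M_{\ep_0,0}}\Xi=\int_{\wh\M_{0,0}-\wh G}\tilde f\,\Xi
=2f\sum_F\int_F\frac{\Xi}{\E(NF)}\,.$$
Dividing by $2f$ and using~\eqref{cob1_e}, we obtain Theorem~\ref{hyp_thm}.

The only property of~\ref{O1} used here is its continuity.
In particular, for any continuous orientation of $\fo(\cT)$, the right-hand side
of~\eqref{hyp_e} vanishes if the inequality in Theorem~\ref{hyp_thm} is strict.

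\section{Localization Contributions}\label{loc_sec}

\subsection{Fixed loci and graph-sum definitions}\label{fixed_subs}

A $\T$-fixed real genus~1 map is encoded by a graph with an involution.
Its vertices correspond to the connected components of the preimage of $\{P_1,\ldots,P_n\}$,
and its edges to covers of coordinate lines. Since no $P_i$ is real, no vertex is preserved.
Thus all vertices have genus~0, the graph has one loop, and all nodes come in conjugate pairs.
The involution acts on the loop either by a reflection that preserves two edges or
by a rotation through a half-turn. We speak of the \textsf{annulus type}
and the \textsf{Klein bottle type}, respectively, for both $\tau$ and~$\eta$.

Suppose a preserved edge has degree $\ga$ and $a_k\ga$ is even for some~$k$.
Then $\cO(a_k)$ is a real summand of~$V$, because $\ga$ is necessarily odd if $\phi=\eta$.
The middle monomial in $H^0(\P^1,\cO(a_k\ga))$ has weight zero and vanishes at both poles.
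Extended by zero, it spans a real line subbundle of $\V^{\phi}$ over a finite cover of the fixed locus,
which therefore does not contribute to~\eqref{hyp_e}.
So if $l\ge1$, the annulus type contributes only when all $a_k$ and the degrees of both
preserved edges are odd. All contributing loci then have even total degree.

\smallskip\noindent\textit{Annulus type.}
Let $\ga$ be odd and $\si(w)=\pm1/\bar w$, with the plus sign for~$\tau$.
Denote by $M_{\ga}$ the space of real degree~$\ga$ maps $(\P^1,\si)\to\Pn$ modulo rotations
of~$\P^1$. Its $\T$-fixed points are the covers $u_{i,\ga}$ of the lines $P_iP_{\bar i}$ with
$u_{i,\ga}(0)=P_i$. Each has $\ga$ automorphisms, and the weight of the tangent line at~$0$ is
$$\hb_{i,\ga}=2\al_i/\ga\,.$$

Consider a real bundle pair over $(\P^1,\si)$ that is a sum of copies of $\cO(b)$, with $b>0$ odd.
Restriction to a divisor of degree $(b+1)/2$ in the open unit disk identifies its real sections
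with a complex vector space. Indeed, a real section in the kernel has $b+1$ zeros,
and the dimensions agree. We call the resulting orientation the \textsf{jet orientation};
it does not depend on the divisor.

We apply this to $u_{i,\ga}^*V$ and $u_{i,\ga}^*\cO(1)^{\oplus n}$, with the divisors
supported at~$0$. The tangent space of $M_{\ga}$ is the quotient of the space of real sections
of the second bundle by the plane spanned by the Euler section and the clockwise rotation.
At $u_{i,\ga}$, the jets of these two sections are $1$ and $\sqrt{-1}\ga/2$ in the $i$-th component
and zero in the others. They form an oriented basis of the complex line of weight zero.
The remaining weights are $r\al_i/\ga-\al_j$, with $r\le\ga$ positive and odd.
The weights for $\cO(a_k)$ are $r\al_i/\ga$, with $r\le a_k\ga$ positive and odd.
In the jet orientations, $u_{i,\ga}$ thus contributes the factor
\begin{equation}\label{disk_e}
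\cD_{i,\ga}=\frac{\prod_{k=1}^l(a_k\ga)!!\;(\al_i/\ga)^{(|\a|\ga+l)/2}}
{\ga\prod_{(j,r)\neq(i,\ga)}(r\al_i/\ga-\al_j)}\,,
\end{equation}
where $1\le j\le n$ and $r=1,3,\ldots,\ga$. This is the marked disk factor of \cite{PSW,Po2}.
We set $\cD_{i,\ga}=0$ if some $a_k$ is even.

A fixed map of annulus type with one marked pair $(z,\si z)$ is obtained from
$u_{i,\ga}$, $u_{j,\de}$, and a fixed element of $\ov\M_{0,3}(\Pn,d)$ with $d\ge0$ and
marked points $y_1,y_2,z$. One attaches $y_1$ and $y_2$ to the origins of the two real spheres
and adds the conjugate curve. Each fixed map arises in two ways, one for each order
of the two real spheres.

\smallskip\noindent\textit{Klein bottle type.}
Take the vertex of the loop that is nearest to~$z$, and suppose it maps to~$P_i$.
Cut the curve at one of the two nodes of the loop at this vertex, and at the conjugate node.
The half containing~$z$ is a fixed element of $\ov\M_{0,3}(\Pn,d)$ such that
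\begin{itemize}
\item $y_1$ maps to $P_i$ and lies on the vertex at which the paths from $y_1$ to $y_2$
and to~$z$ separate;
\item $y_2$ maps to $P_{\bar i}$ and lies on a non-contracted component.
\end{itemize}
Let $F_{i,d}$ be the union of the fixed components with these properties.
The real map is recovered by gluing $y_1$ to~$\si y_2$, and it again arises in two ways.
The line of smoothings of this node has Euler class $\psi_2-\psi_1$.

\begin{dfn}\label{AK_dfn}
The annulus and Klein bottle sums are
\begin{align*}
\bA&=\sum_{i,j=1}^n\sum_{\ga,\de\,\textnormal{odd}}Q^{\frac{\ga+\de}2}\cD_{i,\ga}\cD_{j,\de}
\llrr{\frac{\varphi_i}{\hb_{i,\ga}-\psi},\frac{\varphi_j}{\hb_{j,\de}-\psi},x},\\
\bK&=\sum_{i=1}^n\sum_{d=1}^{\infty}Q^d\,e_i\int_{F_{i,d}}
\frac{\E(\V)\,\ev_3^*x}{(\psi_2-\psi_1)\,\E(NF_{i,d})}\,.
\end{align*}
\end{dfn}

Both gluing constructions apply to maps that are not $\T$-fixed and define immersed strata of
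$\ov\M_{1,1}(\Pn,\cdot)^{\phi}$. Along these strata, the normalization sequences express the tangent
space and $\V^{\phi}$ through even-dimensional oriented pieces.
These are the tangent space and the bundle~$\V$ of $\ov\M_{0,3}(\Pn,d)$, the fibers of $T\Pn$ and~$V$
and the smoothing lines at the glued nodes, and the jet spaces of the real spheres.
We call the product of their orientations the \textsf{half-curve orientation}.
The matching condition at a node mapped to~$P_i$ contributes the factor~$e_i$.
With respect to the half-curve orientation, the two types of fixed loci thus contribute
$\bA/2$ and $\bK/2$ to the generating function of the sums~\eqref{hyp_e} with the single
insertion~$x$.

\subsection{Signs}

The next lemma concerns the signs in the localization data of \cite[Section~4.2]{GZ2}.
We give a direct proof in the form we need.

\begin{lmm}\label{sign_lmm}
In cases \textnormal{(i)} and \textnormal{(ii)} of Theorem~\ref{main_thm}, the orientation of
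Section~\ref{orient_subs} is opposite to the half-curve orientation along every
contributing fixed locus.
\end{lmm}

\begin{proof}
The sign is locally constant along each stratum. As the fixed maps are unobstructed,
we can compute it at a nearby point of the stratum where the curve containing $y_1,y_2,z$ is smooth.
The half-curve orientation is the product of the analogous orientations of $\fo(\cT)$ and~$\fo_C$,
and we compare these separately.

For the Klein bottle type, the domain is then $C_K$. The complex orientations of the lines $\fo(W)$
are compatible with isomorphisms and direct sums of real bundle pairs.
Hence \ref{O1} is the complex orientation, and the claim follows from our convention for~\ref{O2}.

For the annulus type, all $a_k$ are odd. Then $h+1=\sum_k(a_k-1)/2$ is even, by assumption in
case~(ii) and because the $a_k$ come in pairs in case~(i).
So all pieces of the normalization sequence for $\cO^{h+1}$ at conjugate nodes are even-dimensional.
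It follows that the square orientation of $\fo(\cO^{2h+2})$ is the product of the square
orientations on the real spheres and the complex orientations of the other pieces.
The orientation~\ref{O1} therefore factors in the same way.

For a real map $u$ of odd degree from $(\P^1,\si)$, let $\varepsilon(u)=\pm1$ compare
\ref{O1} with the jet orientation of~$\fo(\cT)$.
Since $n\ge4$, the real maps of a given degree form a connected space.
They degenerate to a real line with conjugate pairs of degree~1 bubbles attached.
In such a family, choose the divisor for $\cO(a)$ so that $(a+1)/2$ of its points stay on the line
and $a$ of them go to each bubble in the unit disk.
Restriction to this divisor is still an isomorphism in the limit.
There it gives the product of the jet orientation for the line and the complex orientations for
the bubbles. Since \ref{O1} factors likewise, $\varepsilon(u)$ equals its value on real lines
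and is independent of~$u$. This sign occurs twice.
Thus \ref{O1} agrees with the half-curve orientation of~$\fo(\cT)$.

The remaining sign $c$ compares two orientations of $\fo_C$ at a single marked curve,
which depends only on whether $\phi$ is $\tau$ or~$\eta$.
We can therefore determine $c$ from the target $\P^3$ with $V=0$.
Here $\cT$ is the sum of two copies of the real bundle pair $\cO(1)^{\oplus2}$.
We give $\fo(\cT)$ the square orientation, which is continuous and agrees with the
half-curve orientation along both strata.
In degree~2, there is one fixed map of each type for each~$i$, and both have two edges of degree~1.
By Definition~\ref{AK_dfn}, the coefficients of~$Q$ in $\bA$ and in $-\bK$ both equal
$$\sum_{i=1}^4\frac1{4\al_ie_i}=-\frac1{4\la_1^2\la_2^2}\neq0.$$
By the last paragraph of Section~\ref{cob_subs}, the coefficient of~$Q$ in $c\bA-\bK$ vanishes.
Thus $c=-1$.
\end{proof}

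\begin{prp}\label{AK_prp}
Under the assumptions of Theorem~\ref{main_thm}, $\GW_d=0$ for $d$ odd and
$$\sum_{d=1}^{\infty}2d\,\GW_{2d}\,Q^d=-\frac12(\bA+\bK).$$
\end{prp}

\begin{proof}
In cases (i) and (ii), this follows from Theorem~\ref{hyp_thm}, Section~\ref{fixed_subs},
and Lemma~\ref{sign_lmm}.

In case (iii), we may assume that $a_1$ is even and $s_1$ is positive on~$\R\Pn$.
Let $\M^{\circ}$ be the open set of maps in $\ov\M_{1,1}(\Pn,d)^{\phi}$ whose image misses $\R\Pn$.
It is $\T$-invariant and disjoint from~$G$. Its elements have domains without real points,
so \ref{O1} applies over~$\M^{\circ}$ with no spin structure.
Let
$$s^{\circ}=\big((z_1z_2+\ldots+z_{n-1}z_n)^{a_1/2},0,\ldots,0\big).$$
No section on the segment from $s$ to $s^{\circ}$ has a real zero.
The induced homotopy of sections of~$\V^{\phi}$ thus has compact zero set in~$\M^{\circ}$.
By~\ref{V3}, the invariant is computed by the Euler class localized by the $\T$-invariant
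section~$s^{\circ}$. By~\cite{ABo}, it is the sum in~\eqref{hyp_e} over the fixed loci in~$\M^{\circ}$.
These are the loci of Klein bottle type with no edge over a line $P_iP_{\bar i}$,
and their sign is as in the proof of Lemma~\ref{sign_lmm}.
Since $a_1$ is even, $\bA=0$, and the other terms of~$\bK$ vanish because $\V$ has a trivial
summand of weight zero there.
\end{proof}

\section{Proof of Theorem~\ref{annulus_thm}}\label{annulus_sec}

Both sides vanish if some $a_k$ is even, so we assume that all $a_k$ are odd.
For $p\ge-l$ and $b\ge-1$, let
$$W_{p,b}=\sum_{i=1}^n\sum_{\ga\,\text{odd}}\cD_{i,\ga}\,\hb_{i,\ga}^b\,Y_{i,p}(\hb_{i,\ga}).$$
Note that $Q^{\al_i/\hb}=Q^{\ga/2}$ at $\hb=\hb_{i,\ga}$.
The cases $p,b\ge0$ of the next lemma are in~\cite{Po2}. We need the negative values as well.

\begin{lmm}\label{res_lmm}
If $p+b<h$, then $W_{p,b}=0$. If $p+b=h$ and $p\ge0$, then $W_{p,b}=\Delta_p$.
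\end{lmm}

\begin{proof}
Suppose first that $p\le0$. In~\eqref{Y_e}, put $\al_i=\ga y$, $\hb=2y$, and $t=\ga+2d$.
Multiplying by~\eqref{disk_e} and summing, we obtain
$$I_pW_{p,b}=2^b\sum_{t\,\text{odd}}q^{\frac t2}t^p\prod_{k=1}^l(a_kt)!!\;
\sum_{i=1}^n\sum_{\ga\le t,\,\ga\,\text{odd}}\underset{y=\al_i/\ga}{\textnormal{Res}}\;
\frac{y^{\frac{nt+l}2+p+b}}{\prod_{j=1}^n\prod_{r\le t,\,r\,\text{odd}}(ry-\al_j)}\,.$$
The exponent of $y$ is at least $(n-l)/2-1=h\ge0$. So the inner sum runs over all finite poles
of a rational function of degree $p+b-h-1$.
By the Residue Theorem, it vanishes if $p+b<h$ and equals $1/(t!!)^n$ if $p+b=h$.
This proves the lemma for $p\le0$. By~\eqref{Yrec_e},
$$I_{p+1}W_{p+1,b}=\nD W_{p,b+1}-\sum_{r=1}^{p+1}B_{p,r}W_{p+1-r,b}\,.$$
The other cases follow from this identity and~\eqref{Delta_e} by induction on~$p$.
\end{proof}

Define a class with coefficients in $\Q(\la)[[Q^{1/2}]]$ by
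$$\Theta=\sum_{i=1}^n\sum_{\ga\,\text{odd}}Q^{\frac{\ga}2}\,
\frac{\cD_{i,\ga}}{\hb_{i,\ga}}\,S_i(\hb_{i,\ga}).$$
By~\eqref{3pt_e}, $\bA=(x\star\Theta,\Theta)$. By Lemma~\ref{res_lmm},
\begin{equation}\label{Theta_e}
(\Theta,x^p)=W_{p,-1}=\begin{cases}0,&\text{if}~-l\le p\le h;\\
\Delta_{h+1},&\text{if}~p=h+1.\end{cases}
\end{equation}
Write $\Theta$ as a polynomial in $x$ of degree less than~$n$.
The first case of~\eqref{Theta_e} says that $\int_{\Pn}\Theta x^r=0$ for $0\le r\le l+h$.
So the degree of $\Theta$ is at most $n-2-l-h=h$.
By the second case, the coefficient of $x^h$ is $\Delta_{h+1}/\lr\a$.
By~\eqref{star_e}, $x\star\Theta$ is then a polynomial in~$x$ of degree at most $h+1$,
in which $x^{h+1}$ has coefficient $I_{h+1}\Delta_{h+1}/(\lr\a I_1)$.
Pairing it with $\Theta$ and using~\eqref{Theta_e} once more, we obtain Theorem~\ref{annulus_thm}.

\section{Proof of Theorem~\ref{klein_thm}}\label{klein_sec}

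In this section, a dot denotes $Q\frac{\nd}{\nd Q}$, and rational functions of~$\hb$
are expanded at $\hb=0$.

\subsection{Summing over the branches}

The first part of the next lemma, and the method of its proof, are due to Givental~\cite{Gi2}.

\begin{lmm}\label{vertex_lmm}
There are $\mu_i\in Q\cdot\Q(\la)[[Q]]$ such that
$$\re^{-\mu_i/\hb}S_i(\hb)=R_i+\hb R_i'+O(\hb^2)$$
is regular at $\hb=0$, and $\re^{-\mu_i/\hb_1-\mu_{\bar i}/\hb_2}Z_{i\bar i}(\hb_1,\hb_2)$
is regular at $\hb_1=\hb_2=0$. If $Z_i^{\circ}$ is the value of the latter there and
$v_i=\al_i+\dot\mu_i$, then $\mu_{\bar i}=-\mu_i$ and
\begin{equation}\label{Kvert_e}
\bK=\sum_{i=1}^n\frac{v_iZ_i^{\circ}}{e_i}\,.
\end{equation}
\end{lmm}

\begin{proof}
We temporarily allow any number of further unordered marked points with the insertion~$tx$.
A \textsf{branch} at $P_i$ is a fixed locus of genus~0 maps with a distinguished marked point,
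the root, that maps to~$P_i$ and lies on a non-contracted component.
Let $w$ be the tangent weight at the root and $c$ the localization contribution of the branch with
$\varphi_i$ inserted there, including the powers of $Q$ and~$t$.
When branches are joined at a vertex that carries the insertion~$\varphi_i$,
the contribution of the resulting graph is the integral over the moduli space of the vertex
of the product of the factors $c/(w-\psi)$ and of the other insertions
\cite[Chapter~27]{MirSym}. Write
$$t\al_i+\sum\frac{c}{w-\psi}=\sum_{p\ge0}T_p\,\psi^p,\qquad g(y)=\sum_{p\ge0}T_p\frac{y^p}{p!}\,,$$
where the first sum is over the branches whose other marked points all carry~$tx$.
Let $\mu_i(Q,t)$ be the formal solution of $\mu=g(\mu)$.
Since $\int_{\ov{\mathcal M}_{0,k}}\prod\psi_j^{p_j}=(k-3)!/\prod p_j!$ when $\sum p_j=k-3$,
the Lagrange inversion formula gives
\begin{equation}\label{vertex_e}\begin{split}
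&\frac1{w_1+w_2}+\sum_{k\ge1}\frac1{k!}\int_{\ov{\mathcal M}_{0,k+2}}
\frac{\prod_{j=3}^{k+2}\sum_pT_p\psi_j^p}{(w_1-\psi_1)(w_2-\psi_2)}\\
&\qquad=\frac1{w_1+w_2}+\sum_{k\ge1}\frac1k\,[y^{k-1}]\,
\frac{\re^{y/w_1+y/w_2}g(y)^k}{w_1w_2}
=\frac{\re^{\mu_i/w_1+\mu_i/w_2}}{w_1+w_2}\,.
\end{split}\end{equation}
Here $[y^{k-1}]$ extracts a coefficient, and the first term accounts for the unstable vertex.

Apply~\eqref{vertex_e} at the vertex that carries the first marked point of~$(S_i,b)$.
The second marked point lies either on this vertex, which is the limit of $w_2$ times~\eqref{vertex_e}
as $w_2\to\infty$, or on a branch. Hence
$$\big(S_i(\hb),b\big)=\re^{\mu_i/\hb}\Big(b|_{P_i}+\sum\frac{c\,\re^{\mu_i/w}}{\hb+w}\Big),$$
with the sum over the branches that carry the insertion~$b$.
This proves the first regularity statement. It also shows that $\mu_i$ is the residue of
$\ln(S_i,1)$ at $\hb=0$. Thus $\mu_{\bar i}=-\mu_i$ at $t=0$ by~\eqref{parity_e}.
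By the divisor relation, the insertions $tx$ multiply $S_i$ by $\re^{t\al_i/\hb}$ and replace
$Q$ by~$Q\re^t$. So $\mu_i(Q,t)=t\al_i+\mu_i(Q\re^t,0)$, and $\partial_t\mu_i=v_i$ at $t=0$.
From now on, $t=0$.

A \textsf{chain} is a fixed locus of two-pointed maps whose marked points lie on non-contracted
components and map to $P_i$ and~$P_{\bar i}$. Let $w_1,w_2$ be the tangent weights at these points
and $c$ the contribution of the chain to $\langle\!\langle\varphi_i,\varphi_{\bar i}\rangle\!\rangle$.
Applying~\eqref{vertex_e} at both ends, we find that
$$Z_{i\bar i}=\re^{\mu_i/\hb_1+\mu_{\bar i}/\hb_2}\sum_{\text{chains}}
\frac{c\,\re^{\mu_i/w_1-\mu_i/w_2}}{(\hb_1+w_1)(\hb_2+w_2)}\,,\qquad
Z_i^{\circ}=\sum_{\text{chains}}\frac{c\,\re^{\mu_i/w_1-\mu_i/w_2}}{w_1w_2}\,.$$

A graph in $F_{i,d}$ consists of a chain ending at $y_2$ and a vertex at its other end.
This vertex carries $y_1$ with the insertion $1/(-w_2-\psi)$, the point $z$ or the branch containing it,
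and any number of unmarked branches.
The sum over all such vertices is the $t$-derivative of~\eqref{vertex_e} with $w_2$ replaced
by~$-w_2$, that is,
$$-\frac{v_i\,\re^{\mu_i/w_1-\mu_i/w_2}}{w_1w_2}\,.$$
The factor $e_i$ in the definition of $\bK$ is the insertion $\varphi_i$ at~$y_1$.
There is no insertion at~$y_2$, so the chain contributes $c/e_{\bar i}=-c/e_i$.
This gives~\eqref{Kvert_e}.
\end{proof}

\subsection{A ratio of determinants}

We substitute the expansions of Lemma~\ref{vertex_lmm} into~\eqref{WDVV_e}.
Setting $\hb_2=-\hb_1$ gives the first identity below.
The coefficient of~$\hb_1$ for $j=\bar i$ gives the second:
$$(R_i,R_j)=\de_{ij}e_i,\qquad (R_i',R_{\bar i})=Z_i^{\circ}.$$
The two lowest orders of~\eqref{QDE_e} are
$$x\star R_i=v_iR_i,\qquad \dot R_i=x\star R_i'-v_iR_i'\,.$$
Write $\dot R_i=\sum_j\Gamma_{ij}R_j$. Pairing the last equation with $R_{\bar i}$
and using $v_{\bar i}=-v_i$, we obtain
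$\Gamma_{i\bar i}\,e_{\bar i}=-2v_iZ_i^{\circ}$. Thus \eqref{Kvert_e} becomes
\begin{equation}\label{KGa_e}
\bK=\frac12\sum_{i=1}^n\Gamma_{i\bar i}\,.
\end{equation}

Let $\Psi_{i,p}=(R_i,x^p)$ for $-l\le p\le2h+1$. This is an $n\times n$ matrix
that equals $(\al_i^p)$ at $Q=0$. By~\eqref{parity_e},
$$\Psi_{\bar i,p}=(-1)^p\Psi_{i,p}\,,$$
and so $\Gamma_{\bar i\bar j}=\Gamma_{ij}$.
Let $\Psi_+$ and $\Psi_-$ be the $m\times m$ submatrices with $i$ odd and with $p$ even and odd,
respectively. Both are invertible. They satisfy
$$\dot\Psi_{\pm}=\big(\Gamma_{ij}\pm\Gamma_{i\bar j}\big)_{i,j\,\text{odd}}\,\Psi_{\pm}\,.$$
Taking traces and comparing with~\eqref{KGa_e}, we conclude that
\begin{equation}\label{Kdet_e}
\bK=\frac12\,Q\frac{\nd}{\nd Q}\ln\frac{\det\Psi_+}{\det\Psi_-}\,.
\end{equation}

It remains to compute this ratio. We have
$Y_{i,p}=Q^{\al_i/\hb}\re^{\mu_i/\hb}\big(\Psi_{i,p}+O(\hb)\big)$.
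With $L_i=I_1v_i$, the leading order of~\eqref{Yrec_e} is
$$L_i\Psi_{i,p}=I_{p+1}\Psi_{i,p+1}+\sum_{r=1}^{p+1}B_{p,r}\Psi_{i,p+1-r}\,.$$
Only even $r$ contribute. For $p$ even, these equations say that
$\textnormal{diag}(L_i)\Psi_+$ is the product of $\Psi_-$ and a triangular matrix
with diagonal entries~$I_{p+1}$. Therefore
\begin{equation}\label{ratio_e}
\frac{\det\Psi_+}{\det\Psi_-}=\prod_{p=0}^hI_{2p+1}\bigg/\prod_{i\,\text{odd}}L_i\,.
\end{equation}
By~\eqref{Y_e}, the series $I_0Y_{i,0}$ is annihilated by
$$\prod_{j=1}^n(\hb\nD-\al_j)-q\prod_{k=1}^l\prod_{r=1}^{a_k}(a_k\hb\nD+r\hb).$$
To leading order in~$\hb$, this says that $\prod_j(L_i-\al_j)=\a^{\a}qL_i^n$.
Since $L_i=\al_i+O(q)$, the series $L_i^2$ with $i$ odd are the $m$ distinct roots of the polynomial
$\prod_{j=1}^m(y-\la_j^2)-\a^{\a}q\,y^m$. Hence
$$\prod_{i\,\text{odd}}L_i^2=\frac{\la_1^2\cdots\la_m^2}{1-\a^{\a}q}\,.$$
Along with \eqref{Kdet_e} and~\eqref{ratio_e}, this gives Theorem~\ref{klein_thm}.
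Theorem~\ref{main_thm} follows from Proposition~\ref{AK_prp} and
Theorems~\ref{annulus_thm} and~\ref{klein_thm}.

\begin{thebibliography}{MirSym}

\bibitem[ABo]{ABo} M.~Atiyah and R.~Bott,
\textit{The moment map and equivariant cohomology}, Topology 23 (1984), 1--28.

\bibitem[FO]{FO} K.~Fukaya and K.~Ono,
\textit{Arnold conjecture and Gromov-Witten invariant}, Topology 38 (1999), 933--1048.

\bibitem[GZ1]{GZ1} P.~Georgieva and A.~Zinger,
\textit{Real Gromov-Witten theory in all genera and real enumerative geometry: construction},
Ann.~of Math.~188 (2018), 685--752.

\bibitem[GZ2]{GZ2} P.~Georgieva and A.~Zinger,
\textit{Real Gromov-Witten theory in all genera and real enumerative geometry: computation},
J.~Differential Geom.~113 (2019), 417--491; arXiv:1510.07568.

\bibitem[GZ3]{GZ3} P.~Georgieva and A.~Zinger,
\textit{On the topology of real bundle pairs over nodal symmetric surfaces},
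Topology Appl.~214 (2016), 109--126.

\bibitem[GZ4]{GZ4} P.~Georgieva and A.~Zinger,
\textit{Geometric properties of real Gromov-Witten invariants}, arXiv:2311.11994.

\bibitem[Gi1]{Gi1} A.~Givental,
\textit{Equivariant Gromov-Witten invariants}, IMRN (1996), no.~13, 613--663.

\bibitem[Gi2]{Gi2} A.~Givental,
\textit{Elliptic Gromov-Witten invariants and the generalized mirror conjecture},
in Integrable Systems and Algebraic Geometry, World Scientific, 1998, 107--155.

\bibitem[LT]{LT} J.~Li and G.~Tian,
\textit{Virtual moduli cycles and Gromov-Witten invariants of general symplectic manifolds},
in Topics in Symplectic 4-Manifolds, International Press, 1998, 47--83.

\bibitem[LiZ]{LiZ} J.~Li and A.~Zinger,
\textit{On the genus-one Gromov-Witten invariants of complete intersections},
J.~Differential Geom.~82 (2009), 641--690.

\bibitem[MirSym]{MirSym} K.~Hori, S.~Katz, A.~Klemm, R.~Pandharipande, R.~Thomas, C.~Vafa,
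R.~Vakil, and E.~Zaslow, \textit{Mirror Symmetry}, AMS, 2003.

\bibitem[PSW]{PSW} R.~Pandharipande, J.~Solomon, and J.~Walcher,
\textit{Disk enumeration on the quintic 3-fold}, J.~Amer.~Math.~Soc.~21 (2008), 1169--1209.

\bibitem[Po1]{Po1} A.~Popa,
\textit{The genus one Gromov-Witten invariants of Calabi-Yau complete intersections},
Trans.~Amer.~Math.~Soc.~365 (2013), 1149--1181.

\bibitem[Po2]{Po2} A.~Popa,
\textit{Localization computation of one-point disk invariants of projective Calabi-Yau
complete intersections}, arXiv:1306.4047.

\bibitem[PoZ]{PoZ} A.~Popa and A.~Zinger,
\textit{Mirror symmetry for closed, open, and unoriented Gromov-Witten invariants},
Adv.~Math.~259 (2014), 448--510; arXiv:1010.1946.

\bibitem[W]{W} J.~Walcher,
\textit{Evidence for tadpole cancellation in the topological string},
Commun.~Number Theory Phys.~3 (2009), 111--172.

\bibitem[Z1]{Z1} A.~Zinger,
\textit{The reduced genus 1 Gromov-Witten invariants of Calabi-Yau hypersurfaces},
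J.~Amer.~Math.~Soc.~22 (2009), 691--737.

\bibitem[Z2]{Z2} A.~Zinger,
\textit{The determinant line bundle for Fredholm operators: construction, properties,
and classification}, Math.~Scand.~118 (2016), 203--268.

\bibitem[Z3]{Z3} A.~Zinger, \textit{Real Ruan-Tian perturbations}, arXiv:1701.01420.

\end{thebibliography}

\end{document}
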